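\documentclass[aps,pre,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,bm,dsfont}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\J}{\mathds{J}}
\newcommand{\I}{\mathds{I}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bze}{\boldsymbol{\zeta}}
\newcommand{\bet}{\boldsymbol{\eta}}

\begin{document}

\title{The critical growth rate of an isotropic growing system:\\ Homogeneous state and its stability for arbitrary growth laws}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In a growing domain, dilution makes the homogeneous state of a reaction-diffusion system depend on time. The usual approximations to this state and to its stability assume slow growth. We determine how slow the growth must be when nothing is assumed about the form of the growth law. For a reaction with any number of species, with damping $\mu$ close to a generic Hopf bifurcation, we find the largest relative growth rate $r_c$ below which the homogeneous state is stable, in absence of diffusion, for every growth law. If $a+ib$ is the cubic Landau coefficient, we prove that $r_c$ is of order $\mu$ when $|b|\le\sqrt3\,a$ and of order $\mu^{3/2}$ otherwise, and we give the exact prefactors as $\mu\to0$. Below the threshold, one complex amplitude equation approximates the homogeneous state with an error bound valid for all times. Above it, we construct smooth growth laws for which perturbations grow exponentially. The main tool is a sharp inequality that controls the state and its perturbation together. All the constants are computed for the Brusselator, where monotone growth can destabilize a state that the criterion based on the averaged concentrations classifies as stable.
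\end{abstract}

\maketitle

\section{General presentation}

A Turing instability requires a homogeneous state that is stable without diffusion and unstable with it. In a domain of variable size $l(t)$, even the first requirement is difficult to check. Dilution acts at the rate $g(t)=\dot l/l$ and moves the concentrations away from the fixed point of the reaction \cite{crampin}. The perturbations then obey a non-autonomous equation whose coefficients come from an unknown solution of a nonlinear problem.

Several approaches are available. Madzvamuse, Gaffney and Maini derived asymptotic conditions for slow growth \cite{mgm}, and Klika and Gaffney studied the dependence on the history of the domain \cite{kg}. Hetzer, Madzvamuse and Shen characterized the instability by Lyapunov exponents \cite{hms}. Van Gorder, Klika and Krause obtained differential inequalities that are sufficient for instability, and stressed that instantaneous eigenvalues can be misleading \cite{vkk}. The last two approaches have to be evaluated along the homogeneous state of each growth law. In the recent theory of Liang and Zhao for periodic coefficients, the stability of that state is a hypothesis \cite{lz}.

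The closest work is that of Ledesma-Dur\'an \cite{ld1}. There the homogeneous state is approximated by linearizing the reaction, and its stability is decided with the Jacobian at the time-averaged concentrations. The range of validity is explored numerically for four growth laws, and it is seen to narrow near the Hopf bifurcation. The later parts of that series propose further conditions from a potential function \cite{ld2}.

\subsection{The problem of the critical growth rate}

We ask for the largest bound on $g$ that guarantees stability for all growth laws at once. We answer this to leading order near the Hopf bifurcation, without linearizing the homogeneous state or freezing its Jacobian. To our knowledge, neither the threshold nor its order of magnitude has been established before.

Some ingredients are known from other fields. For linear systems, the analogous quantity is the stability radius under time-varying perturbations \cite{ck}, and parametric resonance by square waves is classical \cite{hatvani}. Amplitude equations for periodically forced Hopf bifurcations, and their cube-root response, are also classical \cite{forced}. The estimate showing that the cubic term is contracting for $|b|\le\sqrt3a$ is used for noisy oscillators in Ref.~\cite{delr}. For $|b|>\sqrt3a\ge0$, the amplitude at which a \emph{monochromatic} force produces bistability is known from the theory of resonators \cite{cusp}. That amplitude only limits the threshold from above. For arbitrary bounded forces, Haraux gave sufficient conditions for stability in the Duffing equation and left their sharpness open \cite{haraux}. The central step of the present work is to prove that, for the amplitude equation, no force is more destabilizing than the best monochromatic one.

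The article is organized as follows. Section \ref{sec:eq} gives the equations and the main result. Section \ref{sec:red} reduces the problem to one complex amplitude. Section \ref{sec:stab} proves stability and the error bound below the threshold, and Section \ref{sec:unst} proves instability above it. Section \ref{sec:bru} treats the Brusselator, Section \ref{sec:diff} compares with Ref.~\cite{ld1}, and Section \ref{sec:con} contains the conclusions.

\section{Equations for the homogeneous state and main result}\label{sec:eq}

In the fixed coordinate $\xi\in[0,1]$, the concentrations $\bc\in\mathbb R^n$, $n\ge2$, obey the reaction-diffusion-dilution equation $\partial_t\bc+g\bc=l^{-2}\mathds D\,\partial_\xi^2\bc+\bff(\bc)$. Let $\bc_0$ be a fixed point of the reaction. The homogeneous state solves
\begin{equation}\label{eq:hom}
\dot\bc_s+g(t)\bc_s=\bff(\bc_s)
\end{equation}
with $\bc_s(0)=\bc_0$, and its perturbations in absence of diffusion solve
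\begin{equation}\label{eq:per}
\dot\bze_0+g(t)\bze_0=\frac{\partial\bff}{\partial\bc}(\bc_s)\,\bze_0 .
\end{equation}
The same equations hold in any spatial dimension if $g$ is the relative rate of change of the volume.

Fix $-1\le g_-\le0\le g_+\le1$ with $\Delta=g_+-g_->0$. A growth law is \emph{admissible at rate $r$} if $g$ is piecewise continuous and
\begin{equation}
r g_-\le g(t)\le r g_+\qquad\text{for all }t\ge0 .
\end{equation}
The range $[g_-,g_+]=[-1,1]$ allows both growth and shrinkage, while $[0,1]$ describes monotone growth. No bound is imposed on $\dot g$. The \emph{critical growth rate} $r_c$ is the supremum of the rates $r$ for which, under every admissible law, $\bc_s$ is bounded and all solutions of \eqref{eq:per} tend to zero.

\subsection{Coefficients of the reaction}

We assume that $\bff$ is smooth in $\bc$ and in a parameter $\mu$. The Jacobian $\J$ at $\bc_0=\bc_0(\mu)$ has simple eigenvalues $\Lambda=-\mu+i\omega(\mu)$ and $\bar\Lambda$, with $\omega(0)>0$. Its other eigenvalues have negative real part at $\mu=0$. Let $\bq$ and the row vector $\bp$ be right and left eigenvectors for $\Lambda$, with $\bp\bq=1$. Let $\bff_2$ and $\bff_3$ be the second and third derivatives of $\bff$ at $\bc_0$, regarded as multilinear forms. At $\mu=0$ we define
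\begin{align}
\kappa&=-\bp\,\bc_0,\qquad \alpha=-1+\bp\,\bff_2(\bq,\J^{-1}\bc_0),\qquad
\beta=\bp\,\bff_2\big(\bar\bq,(\J-2i\omega\I)^{-1}\bc_0\big),\label{eq:coef}\\
k&=a+ib=-\tfrac12\bp\Big[\bff_3(\bq,\bq,\bar\bq)-2\bff_2\big(\bq,\J^{-1}\bff_2(\bq,\bar\bq)\big)\nonumber\\
&\hspace{4.2cm}+\bff_2\big(\bar\bq,(2i\omega\I-\J)^{-1}\bff_2(\bq,\bq)\big)\Big].\label{eq:k}
\end{align}
Here $k$ is the usual Landau coefficient \cite{kuz}, and $a>0$ means a supercritical bifurcation. Our only nondegeneracy assumptions are $\kappa\neq0$ and $k\ne0$.

Write $\langle\cdot\rangle$ for the mean over an angle, and put $\alpha_r=\re\alpha$ and
\begin{equation}\label{eq:K}
h(\theta)=\re(\alpha+\beta e^{-2i\theta}),\qquad
K=\big\langle\max(g_+h,g_-h)\big\rangle=\frac{g_++g_-}{2}\alpha_r+\frac\Delta2\langle|h|\rangle .
\end{equation}
The mean $\langle|h|\rangle$ equals $|\alpha_r|$ if $|\alpha_r|\ge|\beta|$. Otherwise it equals $\frac2\pi[\sqrt{|\beta|^2-\alpha_r^2}+\alpha_r\arcsin(\alpha_r/|\beta|)]$. Table \ref{tab} defines a rate $r_*$ in three regimes, which cover all $k\neq0$. This rate does not depend on the normalization of $\bq$.

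\begin{table}[h]
\renewcommand{\arraystretch}{2.1}
\begin{tabular}{|c|c|c|c|}
\hline
Regime & Condition & Threshold $r_*$ & Mechanism\\
\hline\hline
I & $|b|\le\sqrt3\,a$ & $\mu/K$ & parametric forcing\\
\hline
II & $|b|>\sqrt3\,|a|$ & $\displaystyle\frac{\pi}{\Delta|\kappa|}\left[\frac{8(a^2+b^2)\,\mu^3}{3\sqrt3\,(|b|-\sqrt3a)^3}\right]^{1/2}$ & bistability\\
\hline
III & $|b|\le-\sqrt3\,a$ & $\displaystyle\frac{\pi}{\Delta|\kappa|}\left[\frac{4\mu^3}{27|a|}\right]^{1/2}$ & loss of radial damping\\
\hline
\end{tabular}
\caption{Leading term of the critical growth rate.}\label{tab}
\end{table}

\subsection{The critical growth rate}

\paragraph*{Theorem.-} Let $r=s\,r_*$, with $s>0$ fixed. There are positive constants $C$, $\delta$ and $\mu_0$, depending only on the reaction, on $g_\pm$ and on $s$, such that the following holds for $0<\mu<\mu_0$.

\begin{itemize}
\item[(a)] \emph{Stability.} If $s<1$, then for every admissible law $|\bc_s(t)-\bc_0|\le Cr^{1/3}$ at all times, and
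\begin{equation}\label{eq:decay}
|\bze_0(t)|\le Ce^{-\delta\mu(t-t')}|\bze_0(t')|\qquad(t\ge t'\ge0).
\end{equation}
Moreover, any solution $\bc$ of \eqref{eq:hom} with $|\bc(0)-\bc_0|\le\delta r^{1/3}$ satisfies $|\bc(t)-\bc_s(t)|\le Ce^{-\delta\mu t}|\bc(0)-\bc_0|$.

\item[(b)] \emph{Approximation.} If $s<1$, then for every admissible law
\begin{equation}\label{eq:approx}
\sup_{t\ge0}\big|\bc_s(t)-\bc_0-2\re[z_0(t)\bq]\big|\le Cr^{2/3},
\end{equation}
where
\begin{equation}\label{eq:amp}
\dot z_0=\Lambda z_0-k|z_0|^2z_0+g(t)(\kappa+\alpha z_0+\beta\bar z_0),\qquad z_0(0)=0 .
\end{equation}

\item[(c)] \emph{Instability.} If $s>1$, there is a smooth admissible law for which $|\bc_s(t)-\bc_0|\le Cr^{1/3}$ at all times, and yet some solution of \eqref{eq:per} has $\liminf_{t\to\infty}t^{-1}\log|\bze_0(t)|\ge\delta\mu$.
\end{itemize}
If $K=0$ in regime I, statements (a) and (b) hold with $r=s\mu$ for every fixed $s>0$.

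\vspace{0.3cm}

In \eqref{eq:approx} and \eqref{eq:amp}, $\bc_0$ and $\Lambda$ are taken at the actual value of $\mu$. Since the admissible classes increase with $r$, the theorem gives
\begin{equation}
r_c=r_*\,[1+o(1)]\qquad\text{as }\mu\to0^+,
\end{equation}
and $r_c/\mu\to\infty$ in the exceptional case $K=0$. Two features deserve comment.

\begin{itemize}
\item \emph{The exponent.-} Eq.~\eqref{eq:amp} shows that a constant rate $g$ changes the damping by an amount of order $g$, which suggests a threshold of order $\mu$. In regimes II and III the true threshold is smaller by a factor $\sqrt\mu$. A modulated rate excites a resonant oscillation of size $r/\mu$, and the cubic term competes with the damping once $(r/\mu)^2\sim\mu$.
\item \emph{The direction of growth.-} In regimes II and III the threshold depends on the range only through its width $\Delta$. Forbidding shrinkage therefore only doubles the threshold.
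\end{itemize}

\section{Reduction of the homogeneous state to one amplitude}\label{sec:red}

Put $\epsilon=r^{1/3}$. Then $\mu$ is a fixed multiple of $\epsilon^3$ in regime I, and of $\epsilon^2$ in regimes II and III. In all cases
\begin{equation}
|g|\le\epsilon^3,\qquad \mu=O(\epsilon^2),\qquad \epsilon^3=O(\mu).
\end{equation}
From now on $\mu$ is small, and all $O(\cdot)$ terms are uniform in time and in the growth law.

\subsection{Normal form with dilution}

We use the Poincar\'e--Dulac theorem with parameters \cite{arnold}. It states that the monomials up to a given degree that are nonresonant at $\mu=0$ can be removed by a near-identity polynomial change of variables, smooth in $\mu$.

Let $z\in\mathbb C$ be the coordinate along $\bq$, let $\by\in\mathbb R^{n-2}$ collect the strongly damped coordinates, and write $x=(z,\by)$. In the equation for $z$, every monomial containing $\by$ is nonresonant, because its combination of eigenvalues has negative real part. The only resonant monomial of degree two to four is thus $|z|^2z$. In the equation for $\by$, every monomial without $\by$ is nonresonant. We apply to \eqref{eq:hom} the time-independent change of variables that normalizes $\bff$ up to degree four. The result is
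\begin{align}
\dot z&=\Lambda z-k|z|^2z+g(\kappa+\alpha z+\beta\bar z)+R,\qquad R=R_1(x)+gR_2(x),\label{eq:nfz}\\
\dot\by&=[\J_s+\mathds N(x)]\by+\mathbf R_3(x)+g\mathbf R_4(x).\label{eq:nfy}
\end{align}
Here $\J_s$ is a stable matrix, and the remaining functions are smooth in $(x,\mu)$, with
\begin{gather*}
R_1=O(|x|^5+\mu|x|^3),\qquad R_2=O(\mu+|\by|+|x|^2),\\
\mathds N=O(|x|),\qquad\mathbf R_3=O(|x|^5),\qquad\mathbf R_4=O(1).
\end{gather*}
The terms containing $\mu$ arise from evaluating $k,\kappa,\alpha,\beta$ at $\mu=0$.

To verify \eqref{eq:coef}, set $\mu=0$ and $\bu=\bc-\bc_0$, and write $z=\bp\bu+\frac12Q(\bu,\bu)+O(|\bu|^3)$ with $Q$ symmetric. The absence of quadratic terms for $g=0$ means that
\[
Q(\J\bu,\bv)+Q(\bu,\J\bv)+\bp\,\bff_2(\bu,\bv)=i\omega Q(\bu,\bv).
\]
The choices $\bu=\bq$ and $\bu=\bar\bq$ give
\[
Q(\bq,\J\bv)=-\bp\,\bff_2(\bq,\bv),\qquad Q(\bar\bq,(\J-2i\omega\I)\bv)=-\bp\,\bff_2(\bar\bq,\bv).
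\]
Dilution adds $-g[\bp\bc_0+\bp\bu+Q(\bu,\bc_0)+O(|\bu|^2)]$ to $\dot z$. Its constant term and its coefficients of $z$ and $\bar z$ are therefore $g\kappa$, $g\alpha$ and $g\beta$.

\subsection{Elimination of the strongly damped components}\label{sec:slave}

Let $(w,\bet)$ solve the linearization of \eqref{eq:nfz}--\eqref{eq:nfy} along a solution, with $g(t)$ held fixed. Its norm is uniformly equivalent to $|\bze_0|$. Choose an inner product with $\by\cdot\J_s\by\le-2\gamma|\by|^2$ for some $\gamma>0$, and fix a constant $C_1$.

Suppose that $|\by(0)|\le\epsilon$. As long as $|z|\le C_1\epsilon$, Eq.~\eqref{eq:nfy} gives $\frac{d}{dt}|\by|\le-\gamma|\by|+O(\epsilon^3)$, so that
\begin{equation}\label{eq:y}
|\by(t)|\le e^{-\gamma t}|\by(0)|+O(\epsilon^3).
\end{equation}
Once $\by=O(\epsilon^3)$, we have $R=O(\epsilon^5)$. The derivatives of $R$ are then $O(\epsilon^4)$ in $z,\bar z$ and $O(\epsilon^3)$ in $\by$. Also $\frac d{dt}|\bet|\le-\gamma|\bet|+O(\epsilon^3)|w|$. In the cone $|\bet|\le|w|$ we have $\frac d{dt}\log|w|=O(\epsilon^2)$, and hence
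\begin{equation}\label{eq:cone}
\frac{d}{dt}\frac{|\bet|}{|w|}\le-\frac\gamma2\,\frac{|\bet|}{|w|}+O(\epsilon^3).
\end{equation}
Thus both this wide cone and the narrow cone $|\bet|\le\epsilon|w|$ are forward invariant. For perturbations in the narrow cone,
\begin{align}
\dot z&=\Lambda z-k|z|^2z+g(\kappa+\alpha z+\beta\bar z)+O(\epsilon^5),\label{eq:z}\\
\dot w&=\Lambda w-k(2|z|^2w+z^2\bar w)+g(\alpha w+\beta\bar w)+O(\epsilon^4|w|).\label{eq:w}
\end{align}

For statement (a) it is enough to treat this situation. To see why, let $t_0=4\gamma^{-1}\log(1/\epsilon)$. While $x=O(\epsilon)$, the matrix of the linearized system differs from $\mathrm{diag}(i\omega,\J_s)$ by $O(\epsilon)$. Perturbations therefore grow by at most a factor $e^{O(\epsilon t_0)}\le2$ during a time $2t_0$. If $x(0)=O(\delta\epsilon)$ with $\delta$ small, then $z=O(\delta\epsilon)$ up to time $t_0$, because $\frac d{dt}|z|=O(\epsilon^3)$. From then on $\by=O(\epsilon^3)$ by \eqref{eq:y}. Finally, any perturbation is the difference of two perturbations of comparable norm in the wide cone. By \eqref{eq:cone}, these reach the narrow cone within a further time $t_0$. When $n=2$ there is no $\by$, and \eqref{eq:z}--\eqref{eq:w} hold directly.

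\subsection{Estimates over one period}

Let $T=2\pi/\omega$. We shall use two elementary facts. First, suppose that one or two angles rotate with speed $\omega+O(\epsilon)$. Then the integral over a time $T$ of a Lipschitz function of these angles differs by $O(\epsilon)$ from its value for rigid rotation. Second, suppose that a continuous quantity reaches a level from below for the first time at $t_1$, more than one period after the start. Then its increment over $[t_1-T,t_1]$ is positive. To exclude such a time, it suffices to show that this increment would be negative.

\section{Stability of the perturbations below the critical rate}\label{sec:stab}

\subsection{Regime I}

Here $2a\ge|k|>0$. By \eqref{eq:z}, $\frac d{dt}|z|\le-a|z|^3+|\kappa|\epsilon^3+O(\epsilon^4)$. With $aC_1^3=2|\kappa|$, the bound $|z|<C_1\epsilon$ therefore persists for all times. Write $w=|w|e^{i\theta}$. Eq.~\eqref{eq:w} gives $\dot\theta=\omega+O(\epsilon^2)$ and
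\begin{equation}\label{eq:logw}
\frac d{dt}\log|w|=-\mu-2a|z|^2-\re(kz^2e^{-2i\theta})+g\,h(\theta)+O(\epsilon^4).
\end{equation}
The two terms containing $z$ add up to at most $(|k|-2a)|z|^2\le0$. Also $gh\le r\max(g_+h,g_-h)$, whose angular mean is $rK$. Summing over periods, we obtain
\begin{equation}
\log\frac{|w(t)|}{|w(t')|}\le\big[-\mu+rK+O(\epsilon^4)\big](t-t')+O(r).
\end{equation}
Since $rK/\mu$ is a constant smaller than one and $\epsilon^4=o(\mu)$, this proves \eqref{eq:decay}.

\subsection{An inequality for the cubic term}

In regimes II and III the cubic term can amplify perturbations. Bounding $|z|$ first and inserting the bound in \eqref{eq:logw} does not, in general, reach the threshold. We control instead the larger of the two moduli $|z\pm w|$. Define
\begin{equation}\label{eq:M}
M=\frac{(|b|-\sqrt3a)^3}{6\sqrt3\,|k|^2}\ \text{ in regime II},\qquad M=-a\ \text{ in regime III},
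\end{equation}
so that $M>0$, and let $\mathcal N(Z,W)=|Z|^2Z+2|Z|^2W+Z^2\bar W$.

\paragraph*{Lemma.-} If $Z,W\in\mathbb C$ and $|Z-W|\le|Z+W|$, then
\begin{equation}\label{eq:key}
-\re\big[k\,(\bar Z+\bar W)\,\mathcal N(Z,W)\big]\le M|Z+W|^4 .
\end{equation}

\vspace{0.2cm}

To prove this, note that both sides are homogeneous of degree four and invariant under a common rotation of $Z$ and $W$. We may therefore take $Z+W=1$. The constraint becomes the disc
\[
d:=\re(Z\bar W)=\re Z-|Z|^2\ge0 .
\]
On this disc $\mathcal N=2|Z|^2+Z^2-2|Z|^2Z=|Z|^2+2dZ$, and we must bound $P(Z)=-\re(k\mathcal N)$. On the boundary, $P=-a|Z|^2\le\max(0,-a)$.

Consider an interior critical point with $P>0$. Since $\partial_{\bar Z}\mathcal N=2ZW$ and $\partial_Z\mathcal N=4d$, the condition $\partial_{\bar Z}P=0$ reads
\begin{equation}\label{eq:crit}
kZW=-2d\,\bar k .
\end{equation}
Taking moduli gives $|Z\bar W|=2\re(Z\bar W)$, so $Z\bar W=2d\,e^{\pm i\pi/3}$. In particular, $\im Z=\im(Z\bar W)=\pm\sqrt3\,d$. Multiplying \eqref{eq:crit} by $kZ\bar W$ shows that $(kZ)^2$ has argument $\pm4\pi/3$.

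The function $P$ is the sum of a quadratic form and the cubic form $2|Z|^2\re(kZ)$. At a critical point, Euler's identity therefore gives $P=-|Z|^2\re(kZ)$. As $P>0$, it follows that
\[
kZ=|k||Z|e^{\pm2\pi i/3},\qquad P=\tfrac12|k||Z|^3 .
\]
With $b'=\pm b$, the first relation yields
\[
\re Z=|Z|\,\frac{\sqrt3b'-a}{2|k|},\qquad \sqrt3\,d=|Z|\,\frac{b'+\sqrt3a}{2|k|}.
\]
Substitution in $|Z|^2=\re Z-d$ gives $|Z|=(b'-\sqrt3a)/(\sqrt3|k|)$. Both $d$ and $|Z|$ are positive, so $b'>\sqrt3|a|$. Such a point can thus occur only in regime II, with $b'=|b|$, and there $P=M$.

It remains to compare $M$ with the boundary values. In regime III, $M=\max(0,-a)$. In regime II, $M+a=(|b|+\sqrt3a)^3/(6\sqrt3|k|^2)>0$. Hence $P\le M$ on the whole disc. $\square$

\subsection{Regimes II and III}

Put $Z=z/\sqrt\mu$ and $F(t)=\kappa g(t)/\mu^{3/2}$. While $Z$ stays bounded, \eqref{eq:z} and \eqref{eq:w} become
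\begin{align}
\dot Z&=i\omega Z+\mu\big[-Z-k|Z|^2Z+F+O(\epsilon)\big],\label{eq:Z}\\
\dot w&=i\omega w+\mu\big[-w-k(2|Z|^2w+Z^2\bar w)+O(\epsilon|w|)\big].\label{eq:W}
\end{align}
For each angle $\varphi$, take the largest value of $\re(Fe^{-i\varphi})$ allowed by $rg_-\le g\le rg_+$. Its mean over $\varphi$ is
\begin{equation}\label{eq:rho}
\rho=\frac{r\Delta|\kappa|}{\pi\mu^{3/2}}=s\rho_c,\qquad\text{where}\quad \rho_c=\sqrt{\frac4{27M}}=\max_{E>0}\,(E-ME^3).
\end{equation}
The mean of the smallest value is $-\rho$. For $s<1$ we can choose $0<E_1<E_2$ and $\delta>0$, independent of $\mu$, such that
\begin{equation}\label{eq:levels}
\rho-(1-\delta)E_j+ME_j^3<0\qquad(j=1,2).
\end{equation}

Let $W(t)$ be a real multiple of $e^{\delta\mu(t-t')}w(t)$, and define
\begin{equation}
E(t)=\max\big(|Z+W|,|Z-W|\big).
\end{equation}
Note that $|Z|\le E$ and $|W|\le E$. We claim that if $E(t')$ lies below $E_j$ by a margin independent of $\mu$, then $E(t)<E_j$ for all $t\ge t'$.

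Suppose that $E$ first reaches $E_j$ at $t_1$. Changing the sign of $W$ if necessary, $X=Z+W$ satisfies $|X(t_1)|=E_j$. Up to that time, $\dot Z-i\omega Z$ and $\dot W-i\omega W$ are $O(\mu)$. Hence $t_1-t'>T$, and on $[t_1-T,t_1]$ the pair $(Z,W)$ is a rigid rotation of its value at $t_1$, up to $O(\mu)$. By \eqref{eq:Z} and \eqref{eq:W},
\[
\dot X=i\omega X+\mu\big[-X+\delta W-k\mathcal N(Z,W)+F+O(\epsilon)\big].
\]
The lemma applies at $t_1$, and both sides of \eqref{eq:key} are invariant under rotation. With $\varphi=\arg X$, it follows that on this last period
\[
\frac d{dt}|X|\le\mu\big[-(1-\delta)E_j+ME_j^3+\re(Fe^{-i\varphi})+O(\epsilon)\big].
\]
Integrating, and using \eqref{eq:rho} and \eqref{eq:levels}, we find
\[
|X(t_1)|-|X(t_1-T)|\le\mu T\big[\rho-(1-\delta)E_j+ME_j^3+O(\epsilon)\big]<0 .
\]
This contradicts $|X(t_1-T)|\le E(t_1-T)<E_j$ and proves the claim.

We use the claim twice. With $W=0$ and $j=1$, it gives $|Z|<E_1$ for all times if $|Z|\le E_1/2$ initially, which holds for small $\delta$. Next we take $j=2$ and normalize $|W(t')|=(E_2-E_1)/2$. Then $|W|<E_2$ for all $t\ge t'$, that is,
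\begin{equation}
|w(t)|\le\frac{2E_2}{E_2-E_1}\,e^{-\delta\mu(t-t')}|w(t')| .
\end{equation}
This proves \eqref{eq:decay} in regimes II and III.

\subsection{Nonlinear stability and validity of the approximation in \eqref{eq:approx}}

We have proved the bound $x=O(\epsilon)$ and the decay \eqref{eq:decay} along every solution that starts in the ball $|\bc(0)-\bc_0|\le\delta\epsilon$. Integrating the derivative of the flow along the segment from $\bc_0$ to $\bc(0)$ gives the last assertion of (a).

For (b), replace $R$ in \eqref{eq:nfz} by $\sigma R$, with $0\le\sigma\le1$, and let $x_\sigma$ be the solution that starts at zero. Our estimates used only bounds on $R$ and its derivatives, so they hold uniformly in $\sigma$. The derivative $\partial_\sigma x_\sigma$ solves the linearized system with zero initial value and source $(R,\mathbf 0)=O(\epsilon^5)$. Variation of constants and \eqref{eq:decay} give
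\[
|\partial_\sigma x_\sigma(t)|=O(\epsilon^5/\mu)=O(\epsilon^2).
\]
At $\sigma=0$ the equation for $z$ is \eqref{eq:amp}, and at $\sigma=1$ it is exact. Thus $z-z_0=O(\epsilon^2)$ for all times. Since $\bc_s-\bc_0=2\re(z\bq)+O(|\by|+|x|^2)$, we obtain \eqref{eq:approx}. Statements (a) and (b) are proved. $\square$

\section{Destabilizing growth laws above the critical rate}\label{sec:unst}

We construct the growth law together with the solution. We prescribe $g$ as a smooth function of $t$, $z$ and $\theta=\arg w$. We then solve \eqref{eq:nfz}--\eqref{eq:nfy} jointly with the equations for $(w,\bet)$, starting from $x=0$, $w=1$, $\bet=\mathbf 0$. This produces a smooth function $g(t)$, and hence a law $l(t)=l(0)\exp\int_0^tg$. For this law, now regarded as given, $x$ is the homogeneous state and $(w,\bet)$ is one of its perturbations. The perturbation lies in the narrow cone, so \eqref{eq:z}--\eqref{eq:w} apply and $w$ does not vanish. The bounds below show that the construction continues for all times.

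\subsection{Regime I}\label{sec:unstI}

Now $rK>\mu$. The value $K$ is the mean of $Gh$ when $G=g_+$ where $h>0$ and $G=g_-$ elsewhere. By approximation, there is a smooth $\pi$-periodic $G$, with values in the open interval $(g_-,g_+)$, such that $r\langle Gh\rangle>\mu$. Choose $\nu>0$ so small that $G\pm\nu$ also takes values in that interval and
\begin{equation}\label{eq:gain}
\frac r\mu\big(\langle Gh\rangle-\nu\max|h|\big)>1 .
\end{equation}
These choices do not depend on $\mu$. Set
\begin{equation}\label{eq:lawI}
g=r\left[G(\theta)-\nu\,\frac{\re(\kappa\bar z)}{|\kappa|\epsilon^2}\right].
\end{equation}
This is admissible while $|z|\le\epsilon^2$. The first term amplifies the perturbation, and the second keeps the homogeneous state near $\bc_0$.

Suppose that $|z|$ first reaches $\epsilon^2$ at $t_1$. Until then $\dot z=i\omega z+\kappa g+O(\epsilon^5)$. So $t_1>T$, and during the last period $|z|=\epsilon^2[1+O(\epsilon)]$ and $\varphi=\arg z$ rotates with speed $\omega+O(\epsilon)$. The increment of $|z|$ over that period is
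\[
r\int_{t_1-T}^{t_1}\Big\{G(\theta)\re(\kappa e^{-i\varphi})-\frac{\nu}{|\kappa|}\big[\re(\kappa e^{-i\varphi})\big]^2\Big\}dt+O(\epsilon^4).
\]
The first term of the integrand changes sign when both angles advance by $\pi$, so its integral is $O(\epsilon)$. The increment is therefore $-\frac12\nu|\kappa|rT+O(\epsilon^4)<0$, which is impossible.

Hence $|z|<\epsilon^2$ for all times, and the terms containing $z$ in \eqref{eq:logw} are $O(\epsilon^4)$. Summing over periods gives
\[
\log|w(t)|\ge\big[-\mu+r\langle Gh\rangle-r\nu\max|h|-O(\epsilon^4)\big]t-O(r).
\]
By \eqref{eq:gain}, this proves (c) in regime I.

\subsection{Regimes II and III}

Now $\rho>\rho_c$. Let $Y=Ze^{-i\theta}$ be the amplitude in the frame of the perturbation. Eqs.~\eqref{eq:Z} and \eqref{eq:W} give $\dot\theta=\omega+O(\mu)$ and
\begin{equation}\label{eq:Y}
\frac d{dt}\log|w|=\mu[L(Y)+O(\epsilon)],\qquad \dot Y=\mu\big[V(Y)+Fe^{-i\theta}+O(\epsilon)\big],
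\end{equation}
where
\[
L=-1-2a|Y|^2-\re(kY^2),\qquad V=-Y\big[1+a|Y|^2-i\big(b|Y|^2+\im(kY^2)\big)\big].
\]

We first find a point with $L>0$ that can be reached from the origin. On the ray $Y=\sqrt N e^{i\psi}$,
\begin{equation}\label{eq:V}
|V|^2=N(1+aN)^2+N^3\big[b+\im(ke^{2i\psi})\big]^2 .
\end{equation}
\begin{itemize}
\item In regime II take $\psi=\frac\pi3\operatorname{sign}b$. Then $L=-1+N/N_*$ with $N_*=2/[\sqrt3(|b|-\sqrt3a)]$. At $N_*$,
\[
|V|^2=\tfrac14N_*^3\big[(\sqrt3|b|-a)^2+(|b|+\sqrt3a)^2\big]=N_*^3|k|^2=\rho_c^2 .
\]
Moreover, $1+3aN_*=\frac{\sqrt3}2N_*(|b|+\sqrt3a)>0$.
\item In regime III take $e^{2i\psi}=\bar k/k$. Then $L=-1+N/N_*$ with $N_*=1/(3|a|)$. At $N_*$ we have $|V|^2=4/(27|a|)=\rho_c^2$ and $1+3aN_*=0$.
\end{itemize}
The first term of \eqref{eq:V} has derivative $(1+aN)(1+3aN)$, so in both cases $|V|$ increases on $[0,N_*]$. Going slightly beyond $N_*$, we find a point $Y_1$ with $L(Y_1)>0$ and with $|V|<\rho$ on the whole segment $[0,Y_1]$.

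We now make three choices, all independent of $\mu$. First, let $Y_d(\tau)$ be a smooth path that runs along this segment from $0$ to $Y_1$ and then stays at $Y_1$. We take it slow enough that $|V(Y_d)-Y_d'|\le\rho-3\nu$ for some $\nu>0$. Second, take $d_0>0$ such that $|V(Y)-V(Y_d)|\le\nu$ whenever $|Y-Y_d|\le d_0$, and such that $L>0$ on the closed disc of radius $d_0$ around $Y_1$. Third, using the remark after \eqref{eq:rho}, take a smooth $2\pi$-periodic $G$ with values in $[g_-,g_+]$ and
\[
r\mu^{-3/2}\big\langle G(\varphi)\re(\kappa e^{-i\varphi})\big\rangle\le-\rho+\nu .
\]

Write $D=[Y-Y_d(\mu t)]e^{i\theta}=|D|e^{i\varphi}$, and set
\begin{equation}
g=r\,\chi(|D|)\,G(\varphi).
\end{equation}
Here $\chi$ is smooth, takes values in $[0,1]$, vanishes near zero and equals one beyond $d_0/2$. This law is admissible, and $D(0)=0$. While $|D|\le d_0$, Eq.~\eqref{eq:Y} gives $\dot D=i\omega D+O(\mu)$ and, where $D\ne0$,
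\[
\frac d{dt}|D|\le\mu\big[\rho-2\nu+\re(Fe^{-i\varphi})+O(\epsilon)\big].
\]
If $|D|$ reached $d_0$ at a first time, then $\chi=1$ during the preceding period. The increment of $|D|$ over that period would be at most $\mu T[-\nu+O(\epsilon)]<0$. Hence $|D|<d_0$ for all times.

In particular $Z$ stays bounded, and $Y$ eventually remains in the disc around $Y_1$ where $L$ has a positive minimum. The first equation in \eqref{eq:Y} gives (c), and the theorem is proved. $\square$

\section{A study case: The Brusselator}\label{sec:bru}

Let $\bff=(A-(B+1)c_u+c_u^2c_v,\;Bc_u-c_u^2c_v)^T$. The Hopf point is $B_H=1+A^2$, and $\mu=(B_H-B)/2$. Dilution keeps its form under linear changes of variables, so we may use the coordinates $(c_u,c_u+c_v)$. In terms of their deviations $(u_1,u_2)$ from the fixed point, the reaction at $B=B_H$ is
\[
\dot u_1=A^2u_2+mu_1^2+2Au_1u_2+u_1^2u_2-u_1^3,\qquad\dot u_2=-u_1,
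\]
with $m=(1-A^2)/A$. The fixed point is $\bc_0=(A,S)^T$ with $S=(1+2A^2)/A$. We have $\omega=A$, $\bq=(1,i/A)^T$ and $\bp=\frac12(1,-iA)$. The ingredients of \eqref{eq:coef} and \eqref{eq:k} are
\begin{gather*}
\bp\bff_2(\bq,\bv)=(m+i)v_1+Av_2,\qquad \bp\bff_2(\bar\bq,\bv)=(m-i)v_1+Av_2,\\
\bp\bff_3(\bq,\bq,\bar\bq)=-3+i/A,\\
\J^{-1}\bc_0=(-S,1/A)^T,\qquad(\J-2iA\I)^{-1}\bc_0=\tfrac13\big(S+2i,(2iS-1)/A\big)^T,\\
\J^{-1}\bff_2(\bq,\bar\bq)=(0,2m/A^2)^T,\qquad(2iA\I-\J)^{-1}\bff_2(\bq,\bq)=\frac{2(m+2i)}{3A^2}(-2iA,1)^T .
\end{gather*}
They give
\begin{gather}
|\kappa|=\tfrac12\sqrt{(1+A^2)(1+4A^2)},\qquad\alpha_r=\frac{(A^2-1)(1+2A^2)}{A^2},\qquad\beta=\frac{1-\alpha_r}{3}+\frac iA,\\
a=\frac{2+A^2}{2A^2},\qquad b=\frac{4-7A^2+4A^4}{6A^3}.
\end{gather}
The ratio $b/a$ agrees with the known value \cite{kuramoto}.

Since $a$ and $b$ are positive, regime III does not occur. Regime I is given by $4A^4-7A^2+4\le3\sqrt3A(A^2+2)$. This holds at $A=1$ and fails for small and large $A$. By Descartes' rule of signs, it defines an interval $[A_-,A_+]$, whose endpoints are $A_-\approx0.31$ and $A_+\approx2.40$. Inside this interval $r_*=(B_H-B)/(2K)$. Outside it,
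\begin{equation}
r_*=\frac{2\pi}{\Delta}\left[\frac{(a^2+b^2)\,(B_H-B)^3}{3\sqrt3\,(1+A^2)(1+4A^2)(b-\sqrt3a)^3}\right]^{1/2}.
\end{equation}
Thus the same reaction shows both exponents, depending on the feed $A$.

\paragraph*{Example: $A=1$.-} This is the value used in Ref.~\cite{ld1}. Here $\alpha_r=0$ and $|\beta|=\sqrt{10}/3$, so
\begin{equation}\label{eq:A1}
r_c=\frac{3\pi}{2\sqrt{10}\,\Delta}\,(2-B)\,[1+o(1)].
\end{equation}
The prefactor is about $0.745$ for $|g|\le r$, and about $1.49$ for monotone growth.

The vanishing of $\alpha_r$ also sheds light on the numerical observation of Ref.~\cite{ld1} that exponential shrinkage rarely destabilizes the Brusselator. For a small constant $g$, the steady state is $\bc_0+g\J^{-1}\bc_0+O(g^2)$. Its leading eigenvalue, including dilution, has real part $-\mu+\alpha_rg+O(g^2+\mu|g|)$. At $A=1$ the displacement of the steady state cancels the direct effect of dilution to first order. The cancellation is special to this value. Near $B_H$, exponential growth is destabilizing for $A>1$, and exponential shrinkage is destabilizing for $A<1$.

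\section{Differences with the linear approximation and the averaged criterion}\label{sec:diff}

In Ref.~\cite{ld1} the homogeneous state is approximated by $\bc_0+\delta\bc$, where
\begin{equation}\label{eq:lin}
\frac{d\,\delta\bc}{dt}=(\J-g\I)\,\delta\bc-g\,\bc_0,\qquad\delta\bc(0)=\mathbf 0 .
\end{equation}
Stability is predicted when
\begin{equation}\label{eq:frozen}
\lambda(t)=\re\hat\Lambda-\frac1t\log\frac{l(t)}{l(0)}<0,
\end{equation}
where $\hat\Lambda$ is the leading eigenvalue of the Jacobian at the time average $\mathbf C_0$ of $\bc_0+\delta\bc$. We take this average over $[0,t]$ with $t\ge1/\mu$. Using $\|e^{\J t}\|=O(e^{-\mu t})$, we can compare these formulas with the theorem.

\begin{itemize}
\item \emph{Size of the homogeneous state.-} In regime I with range $[-1,1]$, take $s<1$ and $l(t)/l(0)=1+\frac{r}{2\omega}\sin\omega t$. Projecting \eqref{eq:lin} on $\bp$ gives a long-time amplitude $|\kappa|r/(4\mu)$ to leading order. This does not tend to zero with $\mu$. By the theorem, the true deviation is $O(\mu^{1/3})$, and \eqref{eq:amp} gives it with error $O(\mu^{2/3})$.

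\item \emph{Stability in regimes II and III.-} For every admissible law, $\delta\bc=O(r/\mu)$. Averaging \eqref{eq:lin} then gives $\mathbf C_0=\bc_0+O(r)$, and hence $\lambda(t)=-\mu+O(\mu^{3/2})<0$. The criterion therefore classifies the unstable laws of statement (c) as stable. In these regimes it misses the order of magnitude of $r_c$.

\item \emph{Stability in regime I.-} Take the range $[0,1]$ and the law \eqref{eq:lawI}. The true deviation is $O(\epsilon^2)$ and solves \eqref{eq:lin} up to a source $O(\epsilon^4)$, so $\delta\bc=O(\epsilon)$. If $\bar g$ is the mean of $g$ on $[0,t]$, averaging gives $\mathbf C_0=\bc_0+\bar g\,\J^{-1}\bc_0+O(\epsilon^4)$. Therefore $\lambda(t)=-\mu+\alpha_r\bar g+o(\mu)$. For the Brusselator with $A=1$ this is negative, although the perturbations grow exponentially.

\item \emph{Fixed point at the origin.-} If $\bc_0\equiv\mathbf 0$, as in the BVAM model of Ref.~\cite{ld1}, then $\kappa=0$ and the theorem does not apply. In that case $\bc_s\equiv\mathbf 0$, and the solution $\bze_0=[l(0)/l(t)]e^{\J t}\bze_0(0)$ is exact. It gives $r_c=\mu/|g_-|$, which is infinite for monotone growth. The resonances found here thus require nonzero steady concentrations.
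\end{itemize}

\section{Conclusions and discussion}\label{sec:con}

We have found the leading term of the largest growth rate that preserves the stability of the homogeneous state under every growth law. The result holds for any number of species, and for both supercritical and subcritical Hopf bifurcations. The exponent is decided by the argument of the Landau coefficient, and the prefactor follows from the fixed point and three derivatives of the reaction. Below the threshold, the first Turing condition holds without any need to compute the homogeneous state, and that state is approximated for all times by \eqref{eq:amp}.

Above the threshold, the growth of a spatial mode need not indicate a Turing mechanism. If all species have the same diffusion coefficient $D_0$, the mode $\cos(j\pi\xi)$ has amplitude $\bze_0(t)\exp(-D_0\pi^2j^2\int_0^tl^{-2}dt')$. For the law \eqref{eq:lawI} with range $[0,1]$, the rate $g$ has a positive lower bound, so the integral converges. Every mode is then linearly unstable, although the domain only grows and the reaction is stable in a fixed domain.

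The result has definite limits. It is asymptotic in $\mu$, and we have not estimated $\mu_0$. Statement (c) concerns the linear perturbations \eqref{eq:per}. When $K=0$ in regime I, which can happen on an open set of parameters for one-sided ranges, we have shown only that $r_c/\mu\to\infty$. Finally, $r_c$ and the error bound \eqref{eq:approx} refer to the worst case. A particular law with no modulation on the chemical time scale may remain stable far above $r_c$, and for such a law the linear formula of Ref.~\cite{ld1} may be more accurate than our bound.

\begin{thebibliography}{99}
\bibitem{crampin} E. J. Crampin, E. A. Gaffney, and P. K. Maini, Bull. Math. Biol. \textbf{61}, 1093 (1999).
\bibitem{mgm} A. Madzvamuse, E. A. Gaffney, and P. K. Maini, J. Math. Biol. \textbf{61}, 133 (2010).
\bibitem{kg} V. Klika and E. A. Gaffney, Proc. R. Soc. A \textbf{473}, 20160744 (2017).
\bibitem{hms} G. Hetzer, A. Madzvamuse, and W. Shen, Discrete Contin. Dyn. Syst. \textbf{32}, 3975 (2012).
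\bibitem{vkk} R. A. Van Gorder, V. Klika, and A. L. Krause, J. Math. Biol. \textbf{82}, 4 (2021).
\bibitem{lz} Y. Liang and X.-Q. Zhao, \emph{Turing instability for periodic reaction-diffusion systems}, arXiv:2611.33442 (2026).
\bibitem{ld1} A. Ledesma-Dur\'an, \emph{Turing patterns on a two-component isotropic growing system. Part 1}, arXiv:2308.12196 (2023).
\bibitem{ld2} A. Ledesma-Dur\'an, Parts 2 and 3 of the same series, arXiv:2308.12360 and arXiv:2310.00528 (2023).
\bibitem{ck} F. Colonius and W. Kliemann, \emph{Stability radii and Lyapunov exponents}, in \emph{Control of Uncertain Systems} (Birkh\"auser, Boston, 1990), pp. 19--55.
\bibitem{hatvani} L. Hatvani, Electron. J. Qual. Theory Differ. Equ., Spec. Ed. I, No. 13 (2009).
\bibitem{forced} J. M. Gambaudo, J. Differential Equations \textbf{57}, 172 (1985); V. M. Egu\'iluz, M. Ospeck, Y. Choe, A. J. Hudspeth, and M. O. Magnasco, Phys. Rev. Lett. \textbf{84}, 5232 (2000).
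\bibitem{delr} T. S. Doan, M. Engel, J. S. W. Lamb, and M. Rasmussen, Nonlinearity \textbf{31}, 4567 (2018).
\bibitem{cusp} E. Buks and B. Yurke, Phys. Rev. E \textbf{74}, 046619 (2006); R. Lifshitz and M. C. Cross, in \emph{Reviews of Nonlinear Dynamics and Complexity}, Vol. 1 (Wiley-VCH, Weinheim, 2008), pp. 1--52.
\bibitem{haraux} A. Haraux, \emph{A sharp stability criterion for single well Duffing and Duffing-like equations}, arXiv:1906.01298 (2019).
\bibitem{kuz} Yu. A. Kuznetsov, \emph{Elements of Applied Bifurcation Theory}, 3rd ed. (Springer, New York, 2004).
\bibitem{arnold} V. I. Arnold, \emph{Geometrical Methods in the Theory of Ordinary Differential Equations}, 2nd ed. (Springer, New York, 1988).
\bibitem{kuramoto} Y. Kuramoto, \emph{Chemical Oscillations, Waves, and Turbulence} (Springer, Berlin, 1984).
\end{thebibliography}

\end{document}
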